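\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{convention}[equation]{Convention}
\newtheorem{remark}[equation]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\ua}{\underline{a}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{A Lifting Formula for Algebras over Colored Operads}
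\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of White and Yau on (semi-)model structures for algebras over colored operads, and on the preservation of these algebras by left Bousfield localization. Earlier proofs filter a pushout of algebras and apply the hypothesis on the model category to the enveloping operad. We apply the hypothesis instead to an object of lifting problems, which does not depend on the operad. The model structure on algebras over an arbitrary colored operad then follows from one formula, with no filtration of the pushout and no enveloping operad. The two lemmas behind this formula also give the semi-model structures for entrywise cofibrant and for $\Sigma$-cofibrant operads.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Colored operads provide a single language for rings and their modules, for diagrams of algebras, for enriched categories with a fixed set of objects, and for operads themselves. To do homotopy theory with such structures, one wants their category to inherit a model structure from the underlying model category $\M$. White and Yau \cite{wy} proved that this happens for every colored operad if $\M$ satisfies a condition $(\spadesuit)$ on pushout powers of trivial cofibrations. They obtained semi-model structures for entrywise cofibrant operads under a condition $(\clubsuit)$, and for $\Sigma$-cofibrant operads under the pushout product axiom alone. In all three settings they deduced that suitable left Bousfield localizations preserve algebras.

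The difficulty in these results lies in one pushout. Given an $\sO$-algebra $A$, a trivial cofibration $i : X \to Y$, and a map $f : X \to A$, form the algebra $B$ by freely adjoining $Y$ to $A$ along $X$. One has to show that $j : A \to B$ is a weak equivalence. The established method constructs the enveloping operad $\sO_A$, or at least its underlying symmetric sequence, and uses it to compute the coproduct of $A$ with a free algebra. It then builds a sequence of pushouts of the maps $\sO_A(n) \otimes_{\Sigma_n} i^{\square n}$ and identifies the colimit with $B$. This is the route of Elmendorf and Mandell \cite{em} (Section 12), Harper \cite{harper} (7.12), Fresse \cite{fresse-book} (18.2.11), White and Yau \cite{wy} (Sections 4 and 5), and Pavlov and Scholbach \cite{ps} (5.7). Treatments based on trees are given in \cite{spitzweck}, \cite{bm03}, and \cite{carmona}. The path object argument of \cite{bm03} avoids the pushout, but it needs other hypotheses on $\M$.

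Our proof starts from the observation that $(\spadesuit)$ allows \emph{any} $\Sigma_n$-object as a coefficient. Fix a fibration $p : E \to D$, and take as coefficient the object $K_n$ of commutative squares $(u,v)$ from $i^{\otimes n}$ to $p$. We get maps $t_n : K_n \otimes Y^{\otimes n} \to E$ that solve all these lifting problems at once, symmetrically and compatibly as $n$ varies. No operad is involved so far. Now let $\alpha : A \to E$ and $\beta : B \to D$ be a lifting problem for $j$ against $p$, and let $g : Y \to B$ be the canonical map. A solution is
\[
\lambda\bigl(o(ja,gy)\bigr) = t_n\Bigl(\alpha\bigl(o(a,f-)\bigr),\, \beta\bigl(o(ja,g-)\bigr);\ y\Bigr),
\]
where $o$ is an operation, $a$ is a tuple from $A$, and $y$ is an $n$-tuple from $Y$. The right side sees $o$ and $a$ only through operations already evaluated in $A$ and $B$, so it respects the relations of $A$ automatically. It respects the relation $gi = jf$ because the $t_n$ are compatible. This is the whole argument.

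Section \ref{sec:prelim} fixes notation. Section \ref{sec:pushouts} proves two short lemmas, one for constructing the $t_n$ and one for checking that $\lambda$ is well defined. In Section \ref{sec:model} we deduce the main theorem, \cite{wy} (6.1.1), as Theorem \ref{thm:all}. We then obtain both semi-model theorems, \cite{wy} (6.2.3 and 6.3.1), from the same two lemmas. These theorems concern cofibrant coefficients, so the entries of $\sO_A$ do enter there, but we need neither the operad structure on $\sO_A$ nor a filtration of $B$ or $\sO_B$. Section \ref{sec:preservation} derives the preservation theorems, \cite{wy} (7.2.3 and 7.4.1--7.4.3). No result of \cite{wy} is used in any proof.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $(\M,\otimes,\Hom)$ is a bicomplete closed symmetric monoidal category. For a finite set $N$, the tensor product of $N$ copies of $Y$ is written $Y^N$. We also write $n$ for the set $\{1,\ldots,n\}$.

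\subsection{Monoidal Model Categories}

\begin{convention}
We name maps out of tensor products by formulas in variables, with $y_N$ short for $(y_s)_{s \in N}$. Each variable is used exactly once, so a formula denotes a composite of given maps, symmetries, and evaluation maps, and an equation between formulas is a commutative diagram in $\M$. A map into a pullback is given by one formula for each component. Since $\otimes$ preserves colimits in each variable, maps out of tensor products of colimits can be defined and compared on generators.
\end{convention}

For $i : X \to Y$ and $n \geq 1$, the iterated pushout product is the $\Sigma_n$-map
\[
i^{\square n} : Q_n = \colim_{\varnothing \neq L \subseteq n} X^L \otimes Y^{n \setminus L} \longrightarrow Y^n.
\]
The transition map for $L \subseteq L'$ applies $i$ to the factors in $L' \setminus L$.

Suppose that $\M$ also has a model structure. It is a \textbf{monoidal model category} if the pushout product of two cofibrations is a cofibration, trivial when either factor is. No unit axiom is assumed. The conditions of White and Yau are the following, for all $n \geq 1$.
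\begin{itemize}
\item[$(\spadesuit)$] For every $\Sigma_n$-object $Z$, if $i$ is a trivial cofibration, then so is $Z \otimes_{\Sigma_n} i^{\square n}$.
\item[$(\clubsuit)$] For every $\Sigma_n$-object $Z$ that is cofibrant in $\M$, if $i$ is a (trivial) cofibration, then so is $Z \otimes_{\Sigma_n} i^{\square n}$.
\end{itemize}

If $\M$ is cofibrantly generated, $I$ and $J$ denote the generating cofibrations and trivial cofibrations. Their domains are small relative to $I$-cell and $J$-cell, respectively. They are then small relative to all cofibrations and all trivial cofibrations, respectively \cite{hovey} (2.1.16). We say that $\M$ is \textbf{strongly cofibrantly generated} if these domains are small relative to all maps.

For a finite group $G$, a \textbf{$G$-cofibration} is a map in $\M^G$ that lifts against all $G$-maps that are trivial fibrations in $\M$. These are the projective cofibrations, and \textbf{$G$-cofibrant} objects are defined accordingly.

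\subsection{Semi-Model Categories}

Call a map of algebras over a monad on a model category a weak equivalence or a fibration if its underlying map is one. Call it a cofibration if it lifts against the trivial fibrations of algebras.

\begin{definition}
\label{def:semi}
A bicomplete category of algebras has the \textbf{projective model structure} if these classes form a model structure. It has the \textbf{projective semi-model structure} if the following hold.
\begin{enumerate}
\item Maps with cofibrant domain factor functorially as a cofibration followed by a trivial fibration, and as a trivial cofibration followed by a fibration.
\item Trivial cofibrations with cofibrant domain lift against fibrations.
\end{enumerate}
\end{definition}

The remaining axioms of a semi-model category \cite{fresse-book} (12.1.1) are automatic for these classes. For a variant of (1), see Remark \ref{rk:small}.

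\subsection{Colored Operads and Their Algebras}

Fix a set $\fC$ of colors. A \textbf{profile} is a finite set $S$ with a map $c : S \to \fC$. Profiles and color-preserving bijections form a groupoid. For $V \in \M^{\fC}$ put $V^S = \bigotimes_{s \in S} V_{c(s)}$.

A \textbf{$\fC$-colored operad} $\sO$ consists of objects $\sO(S;d)$, for $d \in \fC$ and functorial in the profile $S$, with identities and compositions $o \circ (o_s)$ that are associative, unital, and equivariant. When we compose into only some inputs of $o$, identities are understood in the others. The operad is \textbf{entrywise cofibrant} if each $\sO(S;d)$ is cofibrant in $\M$. It is \textbf{$\Sigma$-cofibrant} if each $\sO(S;d)$ is $\Aut(S)$-cofibrant, that is, if it is projectively cofibrant as a colored symmetric sequence. The action on an $\sO$-algebra is written $o(a_S)$.

For a profile $T$ and a color $d$, define an $\Aut(T)$-object
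\[
\sO_{T,d}(V) = \colim_S\ \sO(S \sqcup T;d) \otimes V^S,
\]
with generators $(o;v_S)$. The free $\sO$-algebra on $V$ has entries $(FV)_d = \sO_{\varnothing,d}(V)$. Composing into the inputs in $S$ gives a map $\mu : \sO_{T,d}(FV) \to \sO_{T,d}(V)$. An algebra map $h : FV \to FV'$ therefore induces
\[
h_* = \mu \circ \sO_{T,d}(h|_V) : \sO_{T,d}(V) \longrightarrow \sO_{T,d}(V'),
\]
which is just $h_d$ when $T = \varnothing$. The case $T \neq \varnothing$ is needed only in Section \ref{subsec:semi}.

Finite tensor powers preserve reflexive coequalizers and filtered colimits, and hence so does $\sO_{T,d}$. It is a standard consequence that $\Alg(\sO)$ is bicomplete and that these two kinds of colimit are computed in $\M^{\fC}$; see \cite{ps} (Section 3).

We write $FI$ and $FJ$ for the sets of maps $Fi$, where $i$ is a map in $I$ or $J$ placed in a single color. By adjunction, the maps with the right lifting property against $FI$ and $FJ$ are the trivial fibrations and the fibrations, respectively.

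\section{Pushouts along Free Maps}
\label{sec:pushouts}

This section contains the two lemmas on which everything else rests. They do not involve a model structure. Fix a map $i : X \to Y$ in $\M$.

\subsection{Lifting Compatible Families}

\begin{definition}
An \textbf{$X$-sequence} is a functor $N \mapsto P_N$ from finite sets and bijections to $\M$, with natural maps
\[
P_N \otimes X^L \longrightarrow P_{N \setminus L}, \qquad (z,x_L) \longmapsto z \cdot x_L \qquad (L \subseteq N),
\]
such that $z \cdot x_\varnothing = z$ and $(z \cdot x_L) \cdot x_{L'} = z \cdot x_{L \sqcup L'}$. A \textbf{compatible family} from $P$ to an object $E$ consists of maps $\varphi_N : P_N \otimes Y^N \to E$, natural in $N$, such that for all $L \subseteq N$
\begin{equation}
\label{eq:compatible}
\varphi_N(z;\, ix_L,\, y_{N \setminus L}) = \varphi_{N \setminus L}(z \cdot x_L;\, y_{N \setminus L}).
\end{equation}
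\end{definition}

\begin{lemma}
\label{lem:lift}
Suppose $P$ is an $X$-sequence and $P_n \otimes_{\Sigma_n} i^{\square n}$ lifts against $p : E \to D$ for all $n \geq 1$. Let $\psi$ be a compatible family from $P$ to $D$. Then every map $\varphi_\varnothing : P_\varnothing \to E$ with $p\varphi_\varnothing = \psi_\varnothing$ extends to a compatible family $\varphi$ with $p\varphi = \psi$.
\end{lemma}

\begin{proof}
Suppose $\varphi$ has been defined on sets with fewer than $n$ elements. By naturality it is enough to construct a $\Sigma_n$-invariant map $\varphi_n$. For $\varnothing \neq L \subseteq n$ put
\[
\theta_L(z;\, x_L,\, y) = \varphi_{n \setminus L}(z \cdot x_L;\, y).
\]
If $L \subseteq L'$, then \eqref{eq:compatible} for the smaller set $n \setminus L$ gives
\[
\theta_L(z;\, x_L,\, ix_{L' \setminus L},\, y)
= \varphi_{n \setminus L'}\bigl((z \cdot x_L) \cdot x_{L' \setminus L};\, y\bigr)
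= \theta_{L'}(z;\, x_{L'},\, y).
\]
So the $\theta_L$ assemble into a map $\theta : P_n \otimes Q_n \to E$, which is $\Sigma_n$-invariant by naturality. The square
\[
\xymatrix@C+15pt{
P_n \otimes_{\Sigma_n} Q_n \ar[r]^-{\theta} \ar[d] & E \ar[d]^-{p} \\
P_n \otimes_{\Sigma_n} Y^n \ar[r]_-{\psi_n} \ar@{.>}[ur]^-{\varphi_n} & D
}
\]
commutes because $\psi$ is compatible. Choose a filler $\varphi_n$. The upper triangle is \eqref{eq:compatible}, and the lower one is $p\varphi_n = \psi_n$.
\end{proof}

\begin{remark}
The punctured cube in this proof is the one that appears in the filtrations of \cite{ss} and \cite{em}. The point of the lemma is that $P$ need not come from an operad.
\end{remark}

\subsection{Maps out of a Pushout}

Let $A$ be an $\sO$-algebra, $b$ a color, and $f : X \to A_b$ a map. Regard $X$ and $Y$ as concentrated in the color $b$, and regard uncolored finite sets such as $L$ and $N$ as profiles of constant color $b$. Let
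\begin{equation}
\label{eq:pushout}
B = A \sqcup_{FX} FY
\end{equation}
be the pushout in $\Alg(\sO)$, with its maps $j : A \to B$ and $g : Y \to B_b$. Thus $gi = jf$.

The algebra $B$ is a coequalizer
\begin{equation}
\label{eq:presentation}
\xymatrix@C+10pt{
F(FA \sqcup X \sqcup Y) \ar@<3pt>[r]^-{d_0} \ar@<-3pt>[r]_-{d_1} & F(A \sqcup Y) \ar[r]^-{(j,g)} & B.
}
\end{equation}
On the generators $FA$, the map $d_0$ is the inclusion and $d_1$ is the action $FA \to A$. On $X$ they are $i$ and $f$, and on $Y$ both are the inclusion. Indeed, an algebra map out of $F(A \sqcup Y)$ coequalizes them exactly when its restriction to $A$ is an algebra map and its two restrictions to $X$ agree. The unit $A \to FA$ and the identity of $Y$ give a common section, so \eqref{eq:presentation} is also a coequalizer in $\M^{\fC}$.

\begin{lemma}
\label{lem:descend}
Fix $T$ and $d$. Suppose $P$ is an $X$-sequence with maps
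\[
\kappa : \sO(S \sqcup N \sqcup T;d) \otimes A^S \longrightarrow P_N,
\]
natural in $S$ and $N$, such that
\begin{enumerate}
\item[(a)] $\kappa\bigl(o \circ (o_s);\, (\ua_s)\bigr) = \kappa\bigl(o;\, (o_s(\ua_s))\bigr)$, where $s$ runs over $S$ and $\ua_s$ is the tuple of inputs of $o_s$;
\item[(b)] $\kappa(o;a) \cdot x_L = \kappa(o;\, a, fx_L)$.
\end{enumerate}
Then for every compatible family $\varphi$ from $P$ to $E$, the formula
\[
\lambda(o;\, a, y_N) = \varphi_N\bigl(\kappa(o;a);\, y_N\bigr)
\]
defines a map $\lambda : \sO_{T,d}(A \sqcup Y) \to E$ with $\lambda d_{0*} = \lambda d_{1*}$.
\end{lemma}

\begin{proof}
Distribute the tensor powers over the coproduct $A \sqcup Y$. A map out of $\sO_{T,d}(A \sqcup Y)$ is then a family of maps out of $\sO(S \sqcup N \sqcup T;d) \otimes A^S \otimes Y^N$, natural in $S$ and $N$. So $\lambda$ is defined. In the same way, $\sO_{T,d}(FA \sqcup X \sqcup Y)$ has generators
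\[
w = \bigl(o;\, (o_s;\ua_s)_{s \in S},\, x_L,\, y_N\bigr).
\]
Put $a' = (o_s(\ua_s))_{s \in S}$. Using (a), \eqref{eq:compatible}, and (b) in turn, we get
\begin{align*}
\lambda d_{0*}(w)
&= \varphi_{L \sqcup N}\bigl(\kappa(o \circ (o_s);(\ua_s));\, ix_L, y_N\bigr)
 = \varphi_{L \sqcup N}\bigl(\kappa(o;a');\, ix_L, y_N\bigr) \\
&= \varphi_N\bigl(\kappa(o;a') \cdot x_L;\, y_N\bigr)
 = \varphi_N\bigl(\kappa(o;a',fx_L);\, y_N\bigr)
 = \lambda d_{1*}(w). \qedhere
\end{align*}
\end{proof}

\section{Model Structures on Algebras}
\label{sec:model}

We now apply the two lemmas to two different $X$-sequences. For arbitrary operads we use the sequence of lifting problems. For cofibrant operads we use the universal recipient of the maps $\kappa$.

\subsection{Arbitrary Operads}

\begin{theorem}
\label{thm:all}
Suppose $\M$ has a strongly cofibrantly generated model structure satisfying $(\spadesuit)$. Then for every $\fC$-colored operad $\sO$, the category $\Alg(\sO)$ has the projective model structure, and it is cofibrantly generated by $FI$ and $FJ$.
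\end{theorem}

\begin{proof}
We first show that if $i$ is a trivial cofibration, then so is each entry $j_d : A_d \to B_d$ of the pushout \eqref{eq:pushout}. Let $p : E \to D$ be a fibration, and let
\[
K_N = \Hom(X^N,E) \times_{\Hom(X^N,D)} \Hom(Y^N,D).
\]
Write $(u,v)$ for a variable in $K_N$. Partial evaluation
\[
(u,v) \cdot x_L = \bigl(u(x_L,-),\, v(ix_L,-)\bigr)
\]
makes $K$ an $X$-sequence, and $\psi_N(u,v;y) = v(y)$ is a compatible family from $K$ to $D$. We have $K_\varnothing = E$ and $\psi_\varnothing = p$. By $(\spadesuit)$ with $Z = K_n$, Lemma \ref{lem:lift} gives a compatible family $t$ from $K$ to $E$ with
\[
t_\varnothing = \id_E \qquad\text{and}\qquad p\,t_N(u,v;y) = v(y).
\]

Now let $\alpha : A_d \to E$ and $\beta : B_d \to D$ satisfy $p\alpha = \beta j_d$. Define
\[
\kappa : \sO(S \sqcup N;d) \otimes A^S \to K_N, \qquad
\kappa(o;a) = \Bigl(\alpha\bigl(o(a,f-)\bigr),\, \beta\bigl(o(ja,g-)\bigr)\Bigr).
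\]
This lands in the pullback, and satisfies (b), because $j$ is an algebra map and $jf = gi$. It satisfies (a) by associativity of the actions on $A$ and $B$. By Lemma \ref{lem:descend} with $T = \varnothing$ and by \eqref{eq:presentation}, the formula
\[
\lambda\bigl(o(ja,gy_N)\bigr) = t_N\bigl(\kappa(o;a);\, y_N\bigr)
\]
defines a map $\lambda : B_d \to E$. Taking $N = \varnothing$ and $o$ an identity gives $\lambda j_d = \alpha$. Applying $p$ gives $p\lambda = \beta$. Thus $j_d$ lifts against all fibrations, as claimed.

It remains to apply Kan's theorem \cite{hirschhorn} (11.3.2). It says that the projective model structure exists, generated by $FI$ and $FJ$, provided that these sets permit the small object argument and relative $FJ$-cell complexes are weak equivalences. Filtered colimits of algebras are computed entrywise. So the domains of $FI$ and $FJ$ are small, and each entry of a relative $FJ$-cell complex is a transfinite composite of trivial cofibrations.
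\end{proof}

\begin{remark}
The pushout product axiom was not used. The proof also works with the fibrations replaced by any class $\mathcal{F}$ such that all $Z \otimes_{\Sigma_n} i^{\square n}$ with $i \in J$ lift against $\mathcal{F}$, and all maps lifting against $\mathcal{F}$ are weak equivalences. The variant of $(\spadesuit)$ used for symmetric spectra in \cite{wy} (Section 8.3) has this form, with $\mathcal{F}$ the injective stable fibrations.
\end{remark}

\begin{remark}
Solving all lifting problems at once by a map out of the object of squares is a familiar device in enriched homotopy theory \cite{riehl} (Chapter 13). Similar pullbacks of endomorphism objects are used in \cite{bm03} (3.5) to transport algebra structures along weak equivalences. We do not know of an earlier use of $K$ in place of the enveloping operad.
\end{remark}

\subsection{Entrywise Cofibrant and $\Sigma$-Cofibrant Operads}
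\label{subsec:semi}

Without $(\spadesuit)$ we need cofibrant coefficients, and $K_n$ need not be cofibrant. Instead we use the entries of the enveloping operad, as in \cite{fresse-book}, \cite{bm09}, and \cite{wy}. For an algebra $A$, let $\sO_A(T;d)$ be the coequalizer of the two maps
\[
\sO_{T,d}(FA) \rightrightarrows \sO_{T,d}(A)
\]
given by $\mu$ and by the action on $A$. Its generators $[o;a]$ are thus subject to the relation (a) of Lemma \ref{lem:descend}. We need three facts.
\begin{enumerate}
\item[(E1)] We have $\sO_A(\varnothing;d) = A_d$ and $\sO_{FV}(T;d) = \sO_{T,d}(V)$, because in both cases the coequalizer is split by the unit of $F$. Under the second identification an algebra map $h : FV \to FV'$ induces $h_*$. For the initial algebra $F\varnothing$ we get $\sO(T;d)$.
\item[(E2)] The functor $A \mapsto \sO_A(T;d)$ preserves reflexive coequalizers and filtered colimits, since both terms of the defining pair do.
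\item[(E3)] The formula $[o;a] \cdot a' = [o;a,a']$ defines a map $\sO_A(S \sqcup T;d) \otimes A^S \to \sO_A(T;d)$. Indeed, appending $a'$ to a relation of type (a) gives another such relation, with identity operations at the new inputs.
\end{enumerate}

\begin{proposition}
\label{prop:envelope}
Consider the pushout \eqref{eq:pushout}, a subgroup $G \subseteq \Aut(T)$, and a map $p : E \to D$ in $\M^G$. If $\sO_A(n \sqcup T;d) \otimes_{\Sigma_n} i^{\square n}$ lifts against $p$ in $\M^G$ for all $n \geq 1$, then so does $j_* : \sO_A(T;d) \to \sO_B(T;d)$.
\end{proposition}

\begin{proof}
Let $\alpha$ and $\beta$ be $G$-maps with $p\alpha = \beta j_*$. By (E3), the objects $P_N = \sO_A(N \sqcup T;d)$ form an $X$-sequence in $\M^G$ under $z \cdot x = z \cdot fx$, where $G$ acts trivially on $X$ and $Y$. The family $\psi_N(z;y) = \beta\bigl((j_*z) \cdot gy\bigr)$ is compatible because $gi = jf$. Lemma \ref{lem:lift}, applied in $\M^G$, lifts it to a compatible family $\varphi$ of $G$-maps with $\varphi_\varnothing = \alpha$.

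The maps $\kappa(o;a) = [o;a]$ satisfy (a) and (b) by definition. So Lemma \ref{lem:descend} gives a $G$-map $\lambda$ out of the coequalizer of $d_{0*}$ and $d_{1*}$. By (E1), (E2), and \eqref{eq:presentation}, this coequalizer is $\sO_B(T;d)$, and
\[
\lambda[o;\, ja, gy_N] = \varphi_N\bigl([o;a];\, y_N\bigr).
\]
Hence $\lambda j_* = \alpha$ and $p\lambda = \beta$.
\end{proof}

\begin{theorem}
\label{thm:semi}
Suppose $\M$ has a cofibrantly generated model structure and one of the following holds.
\begin{enumerate}
\item[(i)] $\M$ satisfies $(\clubsuit)$ and $\sO$ is entrywise cofibrant.
\item[(ii)] $\M$ is a monoidal model category and $\sO$ is $\Sigma$-cofibrant.
\end{enumerate}
Then $\Alg(\sO)$ has the projective semi-model structure, cofibrantly generated by $FI$ and $FJ$. Cofibrations with cofibrant domain are entrywise cofibrations, and cofibrant algebras are entrywise cofibrant.
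\end{theorem}

\begin{proof}
Let $G_T$ be the trivial group in case (i) and $\Aut(T)$ in case (ii). Call an algebra $A$ \emph{good} if every $\sO_A(T;d)$ is $G_T$-cofibrant. By (E1), the initial algebra is good and good algebras are entrywise cofibrant. Retracts of good algebras are good.

Consider \eqref{eq:pushout} with $A$ good. We claim that if $i$ is a cofibration, then each $j_*$ is a $G_T$-cofibration, and that if $i$ is a trivial cofibration, then so is each $j_d$. For the first claim let $p$ be a $G_T$-map that is a trivial fibration in $\M$. For the second let $T = \varnothing$ and let $p$ be a fibration. By Proposition \ref{prop:envelope}, it suffices to lift $Z \otimes_{\Sigma_n} i^{\square n}$ against $p$, where $Z = \sO_A(n \sqcup T;d)$.

In case (i) this is $(\clubsuit)$. In case (ii) it amounts, by adjunction, to lifting a map out of $Z$ along
\[
q : \Hom(Y^n,E) \longrightarrow \Hom(Q_n,E) \times_{\Hom(Q_n,D)} \Hom(Y^n,D),
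\]
equivariantly for the subgroup $\Sigma_n \times \Aut(T)$ of $\Gamma = \Aut(n \sqcup T)$. The pushout product axiom makes $q$ a trivial fibration in $\M$. The $\Gamma$-map coinduced from $q$ is a product of copies of $q$, so it is also a trivial fibration in $\M$. Since $Z$ is $\Gamma$-cofibrant, the lift exists. This proves the claims.

By (E2) and transfinite induction, a relative $FI$- or $FJ$-cell complex with good domain has good codomain and is an entrywise cofibration, trivial in the case of $FJ$. The relative smallness of the domains of $I$ and $J$ therefore makes the small object argument for $FI$ and for $FJ$ converge on every map with good domain. This gives both functorial factorizations of such maps.

By the retract argument, a cofibration with good domain is a retract of a relative $FI$-cell complex with the same domain. So it is an entrywise cofibration with good codomain. In particular, cofibrant algebras are good. Finally, factor a trivial cofibration with good domain as a relative $FJ$-cell complex followed by a fibration. The fibration is trivial by the two-out-of-three property. So the trivial cofibration is a retract of the cell complex, and it lifts against all fibrations.
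\end{proof}

\begin{remark}
\label{rk:small}
The axioms listed in \cite{wy} (2.2.1) ask for the first factorization in Definition \ref{def:semi} for \emph{all} maps, with corresponding smallness conditions. The existence theorem of Fresse invoked there concerns the notion in Definition \ref{def:semi}; the two notions are compared in \cite{bdw} (Section 2.1). If $\M$ is strongly cofibrantly generated, then the domains of $FI$ and $FJ$ are small, the small object argument applies to every map, and Theorem \ref{thm:semi} gives the longer list of axioms too. We do not claim the longer list without a smallness hypothesis of this kind, and it is not needed below.
\end{remark}

\begin{remark}
The induction over cells, carried out for all $T$ at once, goes back to \cite{spitzweck}, \cite{bm03}, and \cite{fresse-book}. Here Proposition \ref{prop:envelope} takes the place of both filtrations used in \cite{wy}, the one for $B$ and the one for $\sO_B$.
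\end{remark}

\section{Preservation of Algebras by Localization}
\label{sec:preservation}

We finish with the application to left Bousfield localization. The argument is that of White \cite{white} and of \cite{wy} (Section 7), in abbreviated form.

\subsection{Algebras over a Monad}

In this subsection $\M$ is any model category and $L_\C\M$ is a left Bousfield localization of it. Thus $L_\C\M$ has the same cofibrations as $\M$, and hence the same trivial fibrations. Its weak equivalences and fibrant objects are called local. The category $\Ho(L_\C\M)$ is reflective in $\Ho(\M)$, and the reflection $A \to L_\C A$ is the localization map.

\begin{definition}
Let $\bT$ be a monad on $\M$. We say that $L_\C$ \textbf{preserves $\bT$-algebras} if two conditions hold. For every algebra $A$, the object $L_\C A$ is weakly equivalent in $\M$ to an algebra. For cofibrant $A$, the localization map is represented by an algebra map $A \to \widetilde{A}$ that is natural in $A$.
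\end{definition}

\begin{theorem}
\label{thm:monad}
If the $\bT$-algebras in $L_\C\M$ have the projective semi-model structure, then $L_\C$ preserves $\bT$-algebras.
\end{theorem}

\begin{proof}
The cofibrant algebras are the same for $\M$ and $L_\C\M$, because the trivial fibrations are. For cofibrant $A$, let $A \to \widetilde{A}$ be its functorial fibrant replacement among algebras in $L_\C\M$. This is a local equivalence with local target. The reflection inverts it and fixes its target, so it represents the localization map. An arbitrary algebra $A$ receives a trivial fibration $A' \to A$ from a cofibrant algebra. This is a weak equivalence in $\M$, so $L_\C A \simeq L_\C A' \simeq \widetilde{A'}$.
\end{proof}

\subsection{Algebras over a Colored Operad}

Let $\M$ be closed symmetric monoidal again, and apply $L_\C$ to $\M^{\fC}$ one color at a time.

\begin{theorem}
The localization $L_\C$ preserves $\sO$-algebras in each of the following cases.
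\begin{enumerate}
\item $L_\C\M$ is strongly cofibrantly generated and satisfies $(\spadesuit)$, and $\sO$ is arbitrary.
\item $L_\C\M$ is cofibrantly generated and satisfies $(\clubsuit)$, and $\sO$ is entrywise cofibrant in $\M$.
\item $L_\C\M$ is a cofibrantly generated monoidal model category, and $\sO$ is $\Sigma$-cofibrant in $\M$.
\end{enumerate}
\end{theorem}

\begin{proof}
The cofibrancy conditions on $\sO$ depend only on the trivial fibrations, so they hold in $L_\C\M$ as well. Apply Theorem \ref{thm:all} or Theorem \ref{thm:semi} to $L_\C\M$, and then apply Theorem \ref{thm:monad} to the free algebra monad on $\M^{\fC}$.
\end{proof}

\end{document}
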